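# Multi-strand eigenvalue hypothesis for all symmetric representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** According to the extended eigenvalue hypothesis, the braid relations, the block structure and the eigenvalues of the $\mathcal R$-matrix determine all inclusive Racah matrices of a multi-strand braid. It has been checked on four strands for matrices of size at most $6\times6$. We prove it for every symmetric representation $[r]$ of $U_q(sl_N)$ and for matrices of any size. Uniqueness holds in each channel $[r]^{\otimes m}\to Q$ with $m\ge \ell+11$, where $\ell$ is the number of boxes of $Q$ below its first row. Every other channel is determined by the relations on $\ell+11$ strands. The only non-degeneracy assumption is that full twists act by scalars.

## 1 Introduction

The Reshetikhin–Turaev construction [1] expresses a colored HOMFLY-PT polynomial through traces of products of $\mathcal R$-matrices. Their eigenvalues are signed powers of $q$. The difficult ingredients are the Racah matrices, which relate the eigenbases of different crossings. Itoyama, Mironov, Morozov and Morozov [2] proposed that on three strands the eigenvalues already determine these matrices. Dhara et al. [3] extended the proposal to any number of strands:

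**The braid relations and the block structure fix all $\mathcal R$-matrices once the eigenvalues of the first one are given.**

In [3] the four-strand equations were solved up to size $6\times6$, and larger sizes and more strands were left open. Alekseev, Morozov and Sleptsov [4] proved the coincidences between three-strand $U_q(sl_2)$ Racah matrices that the hypothesis predicts. An. Morozov [5] deduced further symmetries from the multi-strand version, taking it as a conjecture.

The closest uniqueness theorems are those of Martirosyan and Wenzl [6], who call this property braid rigidity. They cover the vector representations of the classical algebras and, under a condition on three strands, the 7-dimensional representation of $G_2$. In those cases $\mathcal R$ has at most four eigenvalues. For the color $[r]$ it has $r+1$.

Three strands cannot be expected to suffice in general. Tuba and Wenzl [7] classified the irreducible representations of $B_3$ by their eigenvalues and central character up to dimension five. In dimension six there are families with at least seven parameters [8], which six eigenvalues cannot separate. We show that additional strands remove this freedom.

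> **Main result.** Let $Q$ have $\ell$ boxes below its first row, and let $m\ge\ell+11$. For any $r\geq2$, the braid relations in the channel $[r]^{\otimes m}\to Q$, with the prescribed eigenvalues and block structure and with scalar full twists, have exactly one solution up to normalization of the basis.

The proof orders the blocks by the number of boxes they add below the first row. If this number is at most two, a block has size at most four, and we treat it by the Jucys–Murphy method of [6] and Katz's rigidity criterion [9]. The main step concerns all other blocks. For them, suitable matrix elements of the Yang–Baxter equation are linear in the unknown block and determine it from the earlier ones.

Section 2 describes the $\mathcal R$-matrices and their blocks. Section 3 states and proves the theorem, using one lemma on signs whose proof occupies Section 4. Examples are given in Section 5.

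## 2 $\mathcal R$-matrices

Fix $r\ge2$; the case $r=1$ is the classical theory of the Hecke algebra [6, 10]. Until Section 3.7 we take $q>0$, $q\ne1$. Write $[n]_q=(q^n-q^{-n})/(q-q^{-1})$. The content $\mathrm{ct}(x)$ of a box is its column number minus its row number, and $\varkappa(\lambda)$ is the sum of the contents of $\lambda$.

### 2.1 Paths and blocks

Draw an *edge* $\lambda\to\mu$ if $\mu/\lambda$ is a horizontal strip of $r$ boxes. Let $Q$ have $mr$ boxes and at most $m$ rows. By the Pieri rule, the channel $[r]^{\otimes m}\to Q$ has a basis of paths
$$\emptyset=\lambda^0\to\lambda^1\to\dots\to\lambda^m=Q .$$
We only consider diagrams and edges that lie on such paths. The *level* of $\lambda$ is $|\lambda|/r$. The rank $N$ may be any integer not smaller than the number of rows of $Q$.

A *block* $(\lambda,\nu)$ is the nonzero space spanned by the two-step paths $\lambda\to\mu\to\nu$. The matrix $\mathcal R_i$ changes only $\lambda^i$, and it does so through a matrix attached to the block $(\lambda^{i-1},\lambda^{i+1})$. The Racah matrix for $\lambda\otimes[r]\otimes[r]\to\nu$ is the matrix that diagonalizes it. This block structure makes non-neighbouring $\mathcal R_i$ commute. The eigenvalues are
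$$\xi_j=(-1)^jq^{\,r^2-g_j},\qquad g_j=j(2r+1-j),\qquad 0\le j\le r .$$
The numbers $g_j$ increase strictly, so the $|\xi_j|$ are distinct.

**Definition.** A *solution* is a family of invertible complex matrices $S'(\lambda,\nu)$, one for each block, such that the resulting $\mathcal R_i$ have three properties:

- **(a)** $\mathcal R_1=\xi_j$ on paths through $[2r-j,j]$.
- **(b)** $\mathcal R_i\mathcal R_{i+1}\mathcal R_i=\mathcal R_{i+1}\mathcal R_i\mathcal R_{i+1}$.
- **(c)** For each $\lambda$ of level $n$, the full twist $\Delta_n^2=(\mathcal R_1\cdots\mathcal R_{n-1})^n$ is a scalar $\theta'(\lambda)$ on the paths from $\emptyset$ to $\lambda$.

Condition (c) is also imposed in [6]. It is automatic for irreducible representations, and it excludes degenerate choices such as $\mathcal R_2=\mathcal R_1$ on three strands. We do not prescribe the values $\theta'(\lambda)$.

Multiplying each edge by a nonzero number rescales the paths and gives an *equivalent* solution. The transposed matrices of a solution also form a solution.

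The quantum group gives the *standard* solution $S$, recalled in Section 4. Its matrices are real and symmetric, and its twists are $\theta(\lambda)=q^{2\varkappa(\lambda)-nr(r-1)}$. A block of $S'$ is called standard if it equals that of $S$.

### 2.2 The twist relation

All $\mathcal R_i$ are conjugate. Hence every $S'(\lambda,\nu)$ is diagonalizable, with eigenvalues among the $\xi_j$.

We have $\det\Delta_n^2=(\det\mathcal R_1)^{n(n-1)}$. As in [6, 7], this gives $\theta'=\zeta\theta$ with $|\zeta(\lambda)|=1$.

The elements $L_i=\Delta_i^2\Delta_{i-1}^{-2}$ satisfy $L_{i+1}=\mathcal R_iL_i\mathcal R_i$. On a block, define the diagonal matrices
$$D=\mathrm{diag}_\mu\,q^{2\varkappa(\mu)-\varkappa(\lambda)-\varkappa(\nu)},\qquad D'=\mathrm{diag}_\mu\,\zeta(\mu)\cdot D .$$
The relation then reads
$$(SD)^2=1,\qquad (S'D')^2=\zeta(\lambda)\zeta(\nu). \tag{1}$$

### 2.3 Tails, lines and cubes

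The *tail* $\bar\lambda$ is $\lambda$ without its first row. Put $\ell=|\bar Q|$. The *degree* of an edge or a block is the number of boxes it adds to the tail.

In a block $B=(\lambda,\nu)$ put $\gamma=\bar\nu\setminus\bar\lambda$. We label a path by the *state* $(a,b)$, where $a$ and $b$ are the sets of tail boxes added in the two steps. In positive degree, the states
$$f=(\gamma,\emptyset),\qquad e=(\emptyset,\gamma),$$
when they exist, are the *corners*. All other states are *inner*.

Let $\lambda^+$ be $\lambda$ with $r$ more boxes in its first row, and put $B^+=(\lambda^+,\nu^+)$. Call $B$ *stable* if $\nu_2\le\lambda_1$, and *full* if it contains $f$. The following facts are immediate from the interlacing conditions for horizontal strips.

- A block is full exactly when it is stable and $\gamma$ is a horizontal strip with at most $r$ boxes. Then $\nu/\lambda$ is a horizontal strip, and every splitting $(a,b)$ of $\gamma$ for which $\bar\lambda\cup a$ is a diagram is a state.
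- A stable block that is not full has no corners.
- $B^+$ is stable and contains every state of $B$. If $B$ is stable, the two have the same states.

A *line* is the set of all blocks with given tails $(\bar\lambda,\bar\nu)$. It has the form $B,B^+,B^{++},\dots$, and only its first member can be unstable.

**Lemma 1.** Let $m\ge\ell+11$. Suppose that $\bar\lambda\subsetneq\bar\nu\subset\bar Q$, and that $\bar\nu$ arises from $\bar\lambda$ by adding in turn two horizontal strips of at most $r$ boxes. Then the line $(\bar\lambda,\bar\nu)$ contains at least ten stable blocks.

*Proof.* Put $k=|\bar\nu|$ and place $\lambda$ at a level $n\ge k$. It has at most $n$ rows, so it can be reached from $\emptyset$. Also $\lambda_1\ge k+1>\nu_2$, so the block is stable. From $\nu$ we reach $Q$ by adding one tail box per step and then only first-row boxes, provided that $n+2+\ell-k\le m$. This leaves $m-\ell-1\ge10$ values of $n$. ∎

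If $B$ and $B^+$ both occur, the *cube* of $B$ is the space of three-step paths from $\lambda$ to $\nu^+$. Its states are triples $(a,b,c)$. The two crossings act on it by matrices $s,t$ for the standard solution and $s',t'$ for any other.

The blocks of $s$ are labelled by $c$, and the one with $c=\emptyset$ is $B$. The blocks of $t$ are labelled by $a$, and the one with $a=\emptyset$ is $B^+$. All the other blocks have smaller degree, and they are stable if $B$ is.

If $(a,b)$ is an inner state of $B$, then $(a,b,\emptyset)$ and $(a,\emptyset,b)$ are states of the cube. So the $t$-block labelled $a$ and the $s$-block labelled $c=b$ are both full.

### 2.4 Two properties of the standard solution

**Lemma 2.** Let $\nu/\lambda$ be a horizontal strip.

1. The entry of $S$ between $(a,b)$ and $(a',b')$ is positive if $b\subset a'$. In particular, a full block has a positive column $f$.
2. In a full block, the entry between $e$ and $(a,b)$ is nonzero and has the sign $(-1)^{|b|}$.

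This is proved in Section 4.

In a full block, moving a box from $b$ to $a$ exchanges it with a first-row box of larger content. This lowers the exponent of $D$.

**Lemma 3.** In a full block of degree at least two, $S^2e\notin\mathrm{span}(e,Se)$.

*Proof.* Otherwise this span contains $S^{-1}e$, which by (1) is a nonzero multiple of $DSe$. The vector $Se$ has no zero components, so $D$ would be constant on the states other than $e$. But $D$ takes different values on $f$ and on an inner state. ∎

## 3 Eigenvalue hypothesis

**Theorem.** If $m\ge\ell+11$, every solution is equivalent to the standard one. If its matrices are real and symmetric, the equivalence can be chosen to consist of signs.

So the $\mathcal R_i$ are unique, and the Racah matrices are unique up to the choice of bases in eigenspaces. Adding $r$ boxes to the first row of $Q$ adds one strand and leaves $\ell$ unchanged, which gives the following.

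**Corollary.** For arbitrary $m$ and $Q$, put $k=\max(0,\ell+11-m)$. A solution for $Q$ that extends to the channel $[Q_1+kr,Q_2,\dots]$ is equivalent to the standard one. In particular, a solution defined on all numbers of strands is equivalent to the standard one in every channel.

We first determine the spectra of the small blocks and the twists. Then we make the blocks standard by induction on the degree.

### 3.1 Eigenvalues of small blocks

The stable blocks of degree at most two are listed below. Their standard spectra follow from the Littlewood–Richardson rule.

| $\gamma$ | size | spectrum of $S$ |
|---|---|---|
| empty | 1 | $\xi_0$ |
| one box | 2 | $\xi_0,\xi_1$ |
| two boxes in a column | 1 | $\xi_1$ |
| two boxes in a row | 3 | $\xi_0,\xi_1,\xi_2$ |
| two boxes in different rows and columns | 4 | $\xi_0,\xi_1,\xi_1,\xi_2$ |

Unstable blocks of degree at most one have size one.

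**Lemma 4.** On these blocks, and on all blocks of size one, $S'$ and $S$ have the same spectrum.

*Proof.* By (1), $|\det S'|=|\det S|$. So the sum of the $g_j$ over the spectrum is the same for both matrices. This settles sizes one and two.

Let $\delta(B)$ be the multiplicity of $\xi_0$ in $S'$ minus its multiplicity in $S$. For sizes three and four the sums are $g_1+g_2<3g_1$ and $2g_1+g_2<4g_1$. Hence $\xi_0$ occurs in $S'$, and if it occurs only once the spectrum is standard. Thus $\delta\ge0$ on stable blocks of degree two, and we must show $\delta=0$.

In any cube, $s'$ is conjugate to $t'$ and $s$ is conjugate to $t$. Therefore the sum of $\delta$ over the $s$-blocks equals its sum over the $t$-blocks. Cubes of degree two show that $\delta$ is constant on each line of degree two. It vanishes on the lines with empty initial tail, since each of these contains a block of size one.

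We continue by induction on the size of the initial tail. Take a line $(\bar\mu,\bar\nu)$ with stable blocks of size three or four and $\bar\mu\neq\emptyset$. Remove a box from $\bar\mu$ to get $\bar\lambda$, and consider the cube of a stable block $B$ in the degree-three line $(\bar\lambda,\bar\nu)$. Its $s$-blocks of degree two have $\delta=0$ by induction. Hence
$$\delta(B)-\delta(B^+)\ge\delta(\bar\mu,\bar\nu).$$
By the Pieri rule, the multiplicity of $\xi_0$ in $S$ is the same for all these $B$. If $\delta(\bar\mu,\bar\nu)>0$, Lemma 1 makes its multiplicity in $S'$ drop by at least nine along the line. But a block of degree three has size at most eight. ∎

### 3.2 The twists

**Lemma 5.** We have $\zeta=1$.

*Proof.* Choose $z$ with $z^2=\zeta(\lambda)\zeta(\nu)$. Then $J=SD$ and $J'=S'D'/z$ are involutions. On a block from the table, of size $n$,
$$\det J'=z^{-n}\det J\,\prod_\mu\zeta(\mu). \tag{2}$$
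Blocks of degree zero give $\zeta(\lambda^+)^2=\zeta(\lambda)\zeta(\lambda^{++})$. So $\zeta$ is a geometric progression on the diagrams with a given tail, and it equals $1$ on the empty tail.

Suppose that $\zeta=1$ on all tails smaller than $\tau$. Note that the corner entries of $D$ are strictly monotone along a line.

Take a line of degree one ending in $\tau$. If $J'$ is scalar, the entries of $D^{-1}$ are $|\xi_0|$ and $|\xi_1|$. This can happen for at most two blocks of the line. For any other stable block $\det J'=\det J=-1$, and (2) says that two consecutive terms of the progression agree. So $\zeta$ is a constant $A$ on the tail $\tau$.

If $\tau$ is one box, then $A=\zeta([2r-1,1])=1$ by (a). Otherwise take a stable block of degree two ending in $\tau$. For sizes one and three, squaring (2) gives $A=1$. For size four, (2) gives $\det J'=A^{-1}$, so we only have to exclude $\det J'=-1$.

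In that case $J'$ has a three-dimensional eigenspace, which meets the two-dimensional $\xi_1$-eigenspace of $S'$. A common eigenvector is an eigenvector of $D'$, so some entry of $D$ equals $|\xi_1|^{-1}=q^{1-(r-1)^2}$. The inner entries of $D$ are $q^{\pm h-(r-1)^2}$, where $h\ge2$ is the difference of the contents of the two boxes. So the entry belongs to a corner. This can happen for at most two blocks of the line, and any other stable block gives $A=1$. ∎

From now on (1) takes the form
$$S'DS'=SDS=D^{-1}. \tag{3}$$

### 3.3 The Yang–Baxter equation in a cube

In the cube of $B$, put
$$X=S'(B)-S(B),\qquad Y=S'(B^+)-S(B^+).$$
We regard these as operators supported on the states with $c=\emptyset$ and with $a=\emptyset$, respectively.

Fix an inner state $p=(a_0,b_0)$ of $B$, identified with $(a_0,b_0,\emptyset)$, and put
$$p_1=(a_0,\emptyset,b_0),\qquad \eta=\langle p|t|p_1\rangle>0,\qquad d=\langle p|t|p\rangle,\qquad \varphi=tXp .$$
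Assume that the $t'$-blocks with $a\ne\emptyset$ and the $s'$-blocks with $\emptyset\ne c\subset b_0$ are standard. Then
$$s'p_1=sp_1,\qquad t'p_1=tp_1,\qquad s'tp_1=stp_1+\eta Xp,$$
$$s'p=sp+Xp,\qquad t'p=tp,\qquad s'tp=stp+dXp .$$

For $c\neq\emptyset$, let $S_c$ and $S'_c$ be the $s$-blocks labelled $c$, and let $w_c$ be the corresponding component of a vector $w$. Put $e_c=(\emptyset,\gamma\setminus c,c)$, or $e_c=0$ if there is no such state. Write $\equiv$ for equality modulo $e_c$. Then $(Yw)_c\equiv0$ for every $w$.

Apply $s't's'=t's't'$ to $p_1$ and to $p$, and subtract the standard relation. This gives
$$(S'_c-S_c)(tsp_1)_c+S'_c(Ysp_1)_c\equiv\eta\,\varphi_c, \tag{4}$$
$$(S'_c-S_c)(tsp)_c+S'_c(\varphi+Ys'p)_c\equiv d\,\varphi_c. \tag{5}$$
If $a\neq\emptyset$ and $p'=(a,b\cup c)$ is a state of $B$, Lemma 2 also gives
$$\langle(a,b,c)|\varphi\rangle=(\text{positive number})\cdot X(p',p). \tag{6}$$

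**Lemma 6.**

1. If $B$ is stable, $S'_c=S_c$ and $|\gamma\setminus c|\ge2$, then $\varphi_c\equiv0$.
2. Let all blocks of smaller degree be standard, and let $p'$ be an inner state of $B$. Then $X(p',p)=0$ if and only if $Y(p',p)=0$.
3. Suppose in addition that $X$ vanishes between inner states and that $B$ contains $e$. Then
$$S'_{B^+}(p',f)\,S'_B(e,p)=S_{B^+}(p',f)\,S_B(e,p). \tag{7}$$

*Proof.* For part 1, equation (4) puts $\varphi_c$ in $\mathrm{span}(e_c,S_ce_c)$. Equation (5) then puts $S_c\varphi_c$ in the same span. If $e_c=0$ we are done. Otherwise the block is full, and Lemma 3 forces $\varphi_c$ to be a multiple of $e_c$.

For parts 2 and 3, write $p'=(a,b)$ and take $c=b$. This $s$-block is full, so $S_ce_c$ has a nonzero component at $(a,\emptyset,b)$. Moreover
$$(Ysp_1)_c=Y(p',p)\,\langle(\emptyset,a_0,b_0)|s|p_1\rangle\,e_c,$$
and the middle factor is nonzero. The component of (4) at $(a,\emptyset,b)$, together with (6), gives part 2.

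In part 3 we have $\varphi_c\equiv0$. So $(\varphi+Ys'p)_c=(t's'p-tsp)_c$ is a multiple of $e_c$, and by (5) this multiple is zero. Its coefficient is the difference of the two sides of (7). ∎

### 3.4 Stable blocks of degree at most two

Blocks of size one are standard by Lemma 4. For the others we use the following criterion of Katz [9, Theorem 1.1.2].

*Let $A_1A_2A_3=1$ be an irreducible triple in $GL_n(\mathbb C)$ whose centralizers have dimensions summing to $n^2+2$. Then any triple with product $1$ and the same three conjugacy classes is simultaneously conjugate to it.*

Apply this to $(S,D,J)$ for $n=2,3,4$. The triple is irreducible, because $D$ has distinct entries and the row and column $f$ of $S$ have no zeros.

The involutions $J$ and $J'$ have equal determinants. Neither is scalar, because $S$ and $S'$ have eigenvalues of both signs while $D$ is positive. So both have eigenvalue multiplicities $(1,1)$, $(2,1)$ or $(2,2)$ for $n=2,3,4$. The dimensions of the centralizers are
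$$2+2+2=6,\qquad 3+3+5=11,\qquad 6+4+8=18,$$
as required. Hence $S'=GSG^{-1}$, where $G$ commutes with $D$ and is therefore diagonal. It remains to obtain all these $G$ from one rescaling of edges.

**Degree one.** The corner $e$ of $B$ and the corner $f$ of $B^+$ share the edge $\lambda^+\to\nu$. Normalize the matrices $G$ along the line so that $G^+(f)=G(e)$. Their entries then define a rescaling of edges that makes the line standard.

One freedom remains. We may multiply all edges of degree one with the same pair of tails by a common factor $u$. Thus $u$ is a function on the edges of Young's lattice below $\bar Q$.

**Degree two.** Again normalize so that $G^+(f)=G(e)$. In the cube of $B$, the state $p_0=(\gamma,\emptyset,\emptyset)$ satisfies $t'p_0=\xi_0p_0$. By the braid relation, $t's'p_0$ is a $\xi_0$-eigenvector of $s'$.

Let $(a,c)$ be an inner state. The $s$-block labelled $c$ is standard, and its $\xi_0$-eigenspace is one-dimensional. The components of $t's'p_0$ at $(a,\emptyset,c)$ and $(\emptyset,a,c)$ are the nonzero standard components multiplied by
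$$\frac{G(a,c)}{G(f)}\qquad\text{and}\qquad\frac{G(e)}{G(f)}\cdot\frac{G^+(a,c)}{G^+(f)} .$$
These factors must agree, so $G^+(a,c)=G(a,c)$.

We can therefore rescale the edges of degree two so that $G=1$ on both corners and on one inner state, along the whole line. This makes the blocks of size three standard. A line of blocks of size four retains one number $\omega$, the ratio of the two inner entries of $G$.

Such lines correspond to the squares of Young's lattice below $\bar Q$. A change of $u$ multiplies $\omega$ by the coboundary of $u$.

**Lemma 7.** The oriented product of $\omega$ over the six faces of any cube of Young's lattice below $\bar Q$ equals $1$.

*Proof.* Call the three boxes $1,2,3$, and take the cube of a stable block with $\gamma=\{1,2,3\}$. The six faces are its three $s$-blocks and three $t$-blocks of degree two.

The product does not depend on $u$. We may therefore assume that all faces are standard except the $s$-block $c=3$. There $S'_3=GS_3G^{-1}$, where $G$ equals $\omega$ on the state $(2,1,3)$ and $1$ elsewhere. We must show $\omega=1$.

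Take $p=(13,2,\emptyset)$, so that $p_1=(13,\emptyset,2)$. The assumptions of Section 3.3 hold. Part 1 of Lemma 6 for $c=1$ and $c=2$, together with (6), gives
$$X((2,13),p)=X((1,23),p)=0 .$$
So $\varphi_3$ vanishes on the states $(1,2,3)$ and $(2,1,3)$.

The vector $\psi=(tsp_1)_3$ involves only states with $a\subset\{1,3\}$, so $G^{-1}\psi=\psi$. On the two states above, (4) becomes
$$(G-1)S_3\psi+\alpha\,GS_3e_3=0$$
for some number $\alpha$. The component $(1,2,3)$ gives $\alpha=0$. The component $(2,1,3)$ then gives $(\omega-1)\langle(2,1,3)|sts|p_1\rangle=0$.

Replace $sts$ by $tst$. Only one term contributes:
$$\langle(2,1,3)|t|(2,13,\emptyset)\rangle\;\langle(2,13,\emptyset)|s|(13,2,\emptyset)\rangle\;\langle(13,2,\emptyset)|t|(13,\emptyset,2)\rangle .$$
All three factors are positive by Lemma 2. Hence $\omega=1$. ∎

Now choose $u$ by induction on the size of the final tail $\tau$. Fix a removable box $x_0$ of $\tau$. Choose $u$ on the edges ending in $\tau$ so that $\omega=1$ for the squares that end in $\tau$ and involve $x_0$.

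Any other square ending in $\tau$ spans a cube together with $x_0$. The other five faces of that cube have $\omega=1$, so by Lemma 7 the sixth does too. All stable blocks of degree at most two are now standard.

### 3.5 Stable blocks of degree at least three

Assume that all blocks of smaller degree are standard.

**Inner entries.** Let $B$ be stable and not the last block of its line, and let $p$ and $p'=(a,b)$ be inner states. If $|a|\ge2$, take $c=b$. If $|a|=1$, then $|b|\ge2$. In that case choose a state $(a,x,c)$ with $x$ a single box, which exists because the $t$-block labelled $a$ is full.

In both cases $c\neq\emptyset$ and $|\gamma\setminus c|\ge2$. Part 1 of Lemma 6 and equation (6) give $X(p',p)=0$, and part 2 gives $Y(p',p)=0$. So all entries between inner states are standard on the stable part of the line. This finishes the lines without corners.

**Entries between a corner and an inner state.** Now let the blocks be full. Denote by $v_f$ and $v_e$ the inner parts of the columns $f$ and $e$ of $S$. By Lemma 2, $v_f$ is positive, while $v_e$ has entries of both signs because $|\gamma|\geq3$. So these two vectors are linearly independent.

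By (7), the inner parts of row $e$ of $B$ and column $f$ of $B^+$ differ from the standard ones by reciprocal factors. Rescaling the shared edge $\lambda^+\to\nu$ makes both standard. Applying (7) to the transposed solution, the inner parts of column $e$ of $B$ and row $f$ of $B^+$ are $\rho$ and $\rho^{-1}$ times the standard ones, for some $\rho\neq0$.

Take a block with stable neighbours on both sides, and call the two factors $\rho_-$ and $\rho_+$. Between inner states, (3) reads
$$(\rho_-^{-1}-1)\,D_f\,v_fv_f^{T}+(\rho_+-1)\,D_e\,v_ev_e^{T}=0 .$$
Hence $\rho_\pm=1$. The line has at least three stable blocks, so every $\rho$ equals $1$.

In the first stable block, the corner $f$ remains. The same part of (3) says that the product of its inner column and its inner row is $v_fv_f^T$. Both become standard after rescaling the nonzero-degree edge of this corner, which has not been used yet. The corner $e$ of the last block is treated in the same way.

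**Entries between corners.** Let $I$ denote the inner states and $C$ the two corners. The $I\times C$ part of (3) now gives
$$S_{IC}\,D_C\,(S'_{CC}-S_{CC})=0 .$$
The matrix $S_{IC}=(v_f,v_e)$ has rank two, so $S'_{CC}=S_{CC}$.

### 3.6 Unstable blocks

In each degree from two on, we treat the unstable blocks after the stable ones. Let $B$ be unstable. Then $B^+$ and all blocks of smaller degree are standard, and $B$ has no corner $f$.

By part 2 of Lemma 6, $X$ vanishes between inner states. If $B$ contains $e$, then $B^+$ is full, and (7) and its transpose show that $X=\beta\,ee^T$ for some number $\beta$.

Suppose $\beta\neq0$. Applying (3) to $e$ gives $Se=-(S(e,e)+\beta)e$. It follows that $Se=S(e,e)e$ and $S'e=-S(e,e)e$. This is impossible, because no two of the $\xi_j$ are opposite. So $B$ is standard, and the induction is complete.

Finally, let $S'$ be real and symmetric. All factors used above can then be taken real, so $S'=GSG^{-1}$ for a real rescaling $G$. Symmetry makes $G^2$, and hence $|G|$, commute with $S$. We may therefore replace $G$ by the signs $G/|G|$. This proves the theorem. ∎

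### 3.7 Other values of $q$ and antisymmetric colors

Uniqueness also holds for every transcendental $q\in\mathbb C$, including those on the unit circle. An automorphism of $\mathbb C$ takes such a $q$ to a positive real number, and it preserves both conditions (a)–(c) and equivalence.

Transposing all diagrams, inverting $q$ and multiplying $\mathcal R$ by $(-1)^r$ gives the theorem for the color $[1^r]$. There $\ell$ counts the boxes outside the first column.

## 4 Hecke algebra method

We now recall the standard solution and prove Lemma 2.

The Hecke algebra with relations $(T_i-q)(T_i+q^{-1})=0$ acts on standard tableaux of shape $Q$ in Young's orthogonal form [10]:
$$T_i\,\mathsf t=\frac{q^{h}}{[h]_q}\,\mathsf t+\frac{\sqrt{[h-1]_q[h+1]_q}}{|[h]_q|}\,\mathsf t',\qquad h=\mathrm{ct}(i+1)-\mathrm{ct}(i).$$
Here $\mathsf t'$ is $\mathsf t$ with the letters $i$ and $i+1$ exchanged. The Jucys–Murphy elements $M_i$ satisfy $M_{i+1}=T_iM_iT_i$ and act by $q^{2\,\mathrm{ct}(i)}$.

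For a horizontal strip filled with consecutive letters, there is a unique unit vector with positive coefficients on which all its $T_i$ act by $q$. We call it the symmetric vector. A path corresponds to the product of the symmetric vectors of its edges.

The crossing $\mathcal R_i$ is $T_w$, where $w$ exchanges two adjacent groups of $r$ letters. By quantum Schur–Weyl duality, this is the $U_q(sl_N)$ braiding up to a scalar [11, 12]. It is symmetric because $w$ is an involution.

### 4.1 One box passing a strip

Consider a horizontal strip of $r+1$ boxes, with letters numbered $1,\dots,r+1$. Let $|y\rangle$ have the last letter in the box $y$ and be symmetric in the other letters. Let $\langle x|$ have the first letter in the box $x$ and be symmetric in the other letters. We claim that
$$\langle x|T_1\cdots T_r|y\rangle=\frac{\text{positive number}}{[\mathrm{ct}(y)-\mathrm{ct}(x)+1]_q}. \tag{8}$$

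Put $w_j=T_j\cdots T_r|y\rangle$ and $w_{r+1}=|y\rangle$. The vector
$$v=\sum_{j=1}^{r+1}q^{r+1-j}w_j$$
is the $q$-symmetrization of $|y\rangle$. So it is a positive multiple of the symmetric vector of the whole strip.

Write $\epsilon=q-q^{-1}$. We have $T_j^{-1}=T_j-\epsilon$, and $T_jw_i=qw_i$ for $i\ge j+2$. Descending induction on $j$ gives
$$T_j^{-1}\cdots T_r^{-1}|y\rangle=w_j-\epsilon\sum_{i>j}q^{\,j+1-i}w_i .$$
For $j=1$ the right side equals $q^2w_1-\epsilon q^{1-r}v$.

Since $M_1T_1\cdots T_r=T_1^{-1}\cdots T_r^{-1}M_{r+1}$, we obtain
$$(q^{2\,\mathrm{ct}(y)+2}-M_1)\,w_1=\epsilon\,q^{2\,\mathrm{ct}(y)+1-r}\,v .$$
Pairing with $\langle x|$ proves (8). In a horizontal strip, the expression (8) is negative if $x$ lies in a higher row than $y$, and positive otherwise.

### 4.2 Proof of Lemma 2

Consider the entry of $S$ from the path through $\mu$ to the path through $\mu'$. The transpose of $T_w$ maps the outgoing vector to a vector that is symmetric in both groups of letters. So, up to a positive factor, we may replace the incoming symmetric vector of $\nu/\mu$ by any single tableau $(y_1,\dots,y_r)$.

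Write $T_w=C_r\cdots C_1$ with $C_j=T_j\cdots T_{j+r-1}$. The factor $C_j$ adds the box $y_j$ to the current symmetric strip of $r$ boxes and leaves letter $j$ in a box $x_j$. The remaining $r$ boxes again form a symmetric strip.

The entry is therefore a sum, with positive weights, over tableaux $(x_1,\dots,x_r)$ of $\mu'/\lambda$. A tableau contributes the product of the $r$ factors (8) if each $x_j$ is available at step $j$. Otherwise it contributes zero.

For part 1, let the incoming state be $(a,b)$, and put the boxes of $b$ last among the $y_j$. In the first $r-|b|$ steps $y_j$ lies in the first row, so these factors are positive. Since $b\subset a'$, the last $|b|$ steps must have $x_j=y_j$, so their factors are positive too. At least one tableau contributes, namely any that fills the rest of $\mu'/\lambda$ first and then $b$ in the chosen order.

For part 2, take $\mu'=\lambda^+$. There is only one tableau, and all its boxes lie in the first row. At each step the current strip has at least $r-|\gamma|+1>0$ first-row boxes, so this tableau contributes. A factor is negative exactly when $y_j\in b$, which gives the sign $(-1)^{|b|}$. ∎

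## 5 Examples

### 5.1 Representation [2]

Here $(\xi_0,\xi_1,\xi_2)=(q^4,-1,q^{-2})$. These are the eigenvalues of [3] divided by $q^2$.

In the block $([2],[5,1])$ we have $D_f=q^{-6}$ and $D_e=q^2$. The conditions $\mathrm{tr}\,S=\xi_0+\xi_1$ and $\mathrm{tr}\,SD=0$ give
$$S(e,e)=\frac{(\xi_0+\xi_1)D_f}{D_f-D_e}=-\frac1{1+q^4}.$$
The Racah matrix of [3] gives $([2]_q^2\,\xi_0+[2]_q[6]_q\,\xi_1)/[4]_q^2$ for this entry, which is the same number.

The four-strand channels $[5,2,1]$ and $[4,3,1]$ have sizes 8 and 7. They were beyond the eigenvalue calculation of [3]. By the corollary, they are fixed by the eigenvalues and the relations on 14 and 15 strands, respectively.

### 5.2 Representation $[r]$

On three strands $\ell\le2r$. So the relations on $2r+11$ strands fix every three-strand Racah matrix of color $[r]$, including those of size six and more.

For $Q=[mr-\ell,\ell]$ with $\ell\le r$, the channel has dimension $\binom{m+\ell-2}{\ell}$. When $m\ge\ell+11$, the theorem gives uniqueness from the relations in this channel alone.

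## 6 Conclusion

We have proved the extended eigenvalue hypothesis for all symmetric representations, with no bound on the size of the matrices. It holds within a single channel once $m\ge\ell+11$, and in every channel when that many strands may be used. In particular, any solution defined on all numbers of strands has the standard traces, and so reproduces the $[r]$-colored HOMFLY-PT polynomials.

The theorem concerns the eigenvalues supplied by the quantum group. It does not give formulas in independent variables $\xi_j$. The constant 11 comes from the rough count in Lemma 4 and has not been optimized. For colors that are neither a row nor a column, edges can have multiplicities and the blocks of degree two are larger, so Section 3.4 would need a new argument.
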